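# Néel temperature of quasi-two-dimensional quantum Heisenberg antiferromagnets: rigorous bounds and single-layer criteria

Claude

*Autonomous unpublished manuscript*

## Abstract

Weakly coupled Heisenberg antiferromagnetic layers are studied for every spin $S\ge 1/2$, without a $1/N$ or $1/S$ expansion. As the interlayer exchange $J'$ vanishes, the sublattice magnetization is bounded on both sides by that of one layer in a weak staggered field. This yields $T_N\ge(2\pi\rho_s-o(1))/\ln(J/J')$ with the fully renormalized stiffness $\rho_s$. Two finite-size criteria are also proved, one for the presence of Néel order and one for its absence. Both involve only properties of an isolated layer. If that layer obeys the standard renormalized classical scaling, the criteria fix the critical $J'$ up to a constant factor. The Irkhin–Katanin equation, including its double-logarithmic term, then holds at $N=3$ with a bounded remainder, and no assumption on the three-dimensional critical region is needed.

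## I. Introduction

Layered magnets such as La$_2$CuO$_4$ order far below the scale of the in-plane exchange $J$. The transition occurs when the weak interlayer exchange $J'$ becomes effective on the exponentially large correlation area of a layer. Spin waves interact strongly on that scale, so the transition lies outside the range of perturbation theory.

Irkhin and Katanin [1] passed to the $O(N)$ sigma-model and found $T_N$ to first order in $1/N$. They later recovered its logarithmic terms by a two-loop renormalization group (RG), stopped before the critical region [2]. Simulations [3], scaling arguments [4] and large-$N$ calculations [5] indicate that the interlayer mean-field criterion [6] is correct up to a universal factor. For three-component spins, these analytic treatments rely on a scaling assumption for the dimensional crossover. Rigorous estimates rest on infrared bounds [7–10], which contain the bare exchange instead of the renormalized stiffness.

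Here the dimensional crossover is treated by inequalities for the lattice Hamiltonian. Theorems 1–3 are unconditional. The full equation for $T_N$ additionally uses standard RG results for one layer. These results have not been proved mathematically, and we list them explicitly.

Section II recalls the earlier estimates. Section III introduces the model and the inequalities. Section IV treats the magnetization and the Néel temperature, and Section V discusses the results. Three technical arguments are given in the Appendices.

## II. Earlier estimates of the Néel temperature

At $N=3$ the equation of Ref. [1] is
$$
\frac{4\pi\rho_s}{T_N}=\ln\frac{2T_N^2}{\alpha_r c_s^2}+3\ln\frac{4\pi\rho_s}{T_N}+C_0 . \tag{1}
$$
Here $c_s$ is the spin-wave velocity, $\alpha_r\propto J'/J$, and first order in $1/N$ gives $C_0=-0.066$. Up to bounded terms, (1) reads
$$
\frac{4\pi\rho_s}{T_N}=\ln\frac J{J'}+\ln\frac J{T_N}+O(1). \tag{2}
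$$

The infrared bound allows thermal fluctuations to reduce the squared order parameter by $3T\ln(J/J')/4\pi J$. Even if the exact ground-state magnetization $M_0$ is supplied, this method gives only
$$
T_N\ln(J/J')\ge \tfrac{4\pi}{3}JM_0^2-o(1). \tag{3}
$$
For $S=1/2$ one has $M_0\simeq0.307$ and $\rho_s\simeq0.181J$ [11]. The coefficient in (3) is then $0.39J$, whereas (2) predicts $2.27J$.

## III. The model and the basic inequalities

We put $J=1$ and $\beta=1/T$. Positive constants $C,c$ depend only on $S$. In terms of staggered spins $\boldsymbol\sigma_x=(-1)^x\mathbf S_x$,
$$
H=-\sum_{\text{in-plane}}\boldsymbol\sigma_x\cdot\boldsymbol\sigma_y-J'\sum_x\boldsymbol\sigma_x\cdot\boldsymbol\sigma_{x+e_3},\qquad 0<J'\le1 .
$$
The lattice is a torus $\Lambda$ whose sides are powers of two. The commuting components $s_x=\sigma^3_x$ are regarded as classical random variables.

Infinite-volume quantities are taken along any convergent sequence of cubic tori. We define
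$$
M^2=3\lim\Big\langle\Big(|\Lambda|^{-1}\sum_x s_x\Big)^2\Big\rangle,\qquad E=\langle\boldsymbol\sigma_x\cdot\boldsymbol\sigma_{x+e_3}\rangle .
$$
The Néel temperature is the supremum of the temperatures with $M>0$.

Let $G(k)$ and $\chi(k)$ be the equal-time structure factor and the static susceptibility of $s$ at $k\ne0$. Momentum integrals include a factor $1/2\pi$ per dimension. The sum rule of Ref. [10] becomes
$$
E=M^2+3\int G(k)\cos k_3 . \tag{4}
$$

For an isolated layer in a staggered field $h$, let $p(h)$ be the decrease of the free energy per site. Its left derivative is the magnetization $m(h)$. Convexity gives $0\le p(h)\le hm(h)$.

### A. Reflection positivity

Let $\theta$ be reflection in a plane bisecting bonds, combined with time reversal. It maps $\boldsymbol\sigma_x$ to $\boldsymbol\sigma_{\theta x}$, and the Gibbs state is reflection positive [7,8]. We use four consequences.

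**(i) Chessboard estimate [8].** Consider a partition function with different sources in congruent blocks. It is at most the geometric mean of the partition functions obtained by reflecting one of these sources over the whole torus. This applies both to static fields and to insertions $e^{(f,s)}$ under the trace, where $(f,s)=\sum_x f_xs_x$.

**(ii) Doubling.** Suppose the torus consists of $n$ pairs of mirror-image slabs. In a Trotter expansion, a slab is a matrix $A$ indexed by the bond insertions on its two faces, and its mirror image is $A^*$. Hence $Z_n=\mathrm{Tr}(AA^*)^n$. For $d_n=2\ln Z_n-\ln Z_{2n}$ this gives
$$
d_n\ge0,\qquad d_{2n}\le2(e^{d_n}-1)^2 . \tag{5}
$$
To see this, let $t_1\ge t_2\ge\dots$ be the eigenvalues of $(AA^*)^n/Z_n$. Then $e^{-d_n}=\sum t_i^2\le t_1$, and $d_{2n}\le2\sum_{i>1}(t_i/t_1)^2\le 2(t_1^{-1}-1)^2$.

Both inequalities survive the Trotter limit. In particular, $\ln Z$ per site does not increase when a side is doubled. The squaring argument is taken from Ref. [12]; see Ref. [13] for quantum extensions.

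**(iii) Gaussian domination [7].** Put $D(k)=2\sum_{i=1,2}(1-\cos k_i)+2J'(1-\cos k_3)$. For real $f$ with zero sum,
$$
\mathrm{Tr}\,e^{-\beta H+(f,s)}\le Z\,e^{T(f,D^{-1}f)/2}. \tag{6}
$$
Together with the Falk–Bruch inequality [7], this gives
$$
\chi\le1/D,\qquad G\le T\chi+C\sqrt\chi . \tag{7}
$$
The same statements hold for one layer.

**(iv) Spectral representation.** Fix the momenta transverse to one axis. Let $g(k)$ denote $G$ or $\chi$ as a function of the remaining momentum. Reflection positivity gives the Fourier coefficients $g_n=\int_{-1}^1\lambda^{n-1}d\nu(\lambda)$ for $n\ge1$, with $\nu\ge0$. With $t=\tan^2(k/2)$, summation yields
$$
g(k)=\mathrm{const}+\int_{|\lambda|<1}\Big[\frac{4(1-\lambda)}{(1-\lambda)^2+(1+\lambda)^2t}-2\Big]\frac{d\nu(\lambda)}{1+\lambda}.
$$
Since $g\ge0$ also as $t\to\infty$, this has the form
$$
g=g_\infty+\int_0^\infty\frac{dw(a)}{a+t},\qquad g_\infty\ge0,\quad w\ge0 . \tag{8}
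$$
Thus $g$ decreases in $t$, $tg$ increases, and $1/g$ is concave. This is a bond-reflection version of the sliding-scale infrared bound of Aizenman and Duminil-Copin [14]. Values on the momentum axes are defined by monotone limits.

We also use the theorem of Koma and Tasaki [15] that the spontaneous staggered magnetization is at least $M$. If $\phi_3(h)=\lim|\Lambda|^{-1}\ln Z(h)$ refers to the stack, it gives
$$
\phi_3(h)-\phi_3(0)\ge\beta hM\qquad(h>0). \tag{9}
$$

### B. Entropy of the interlayer coupling

Let $I$ be the relative entropy of the Gibbs state with respect to the decoupled state $\langle\cdot\rangle_0$. Since $Z\ge Z_0$,
$$
0\le I=\beta J'E|\Lambda|-\ln(Z/Z_0)\le\beta J'E|\Lambda| . \tag{10}
$$
Measurement does not increase relative entropy. Therefore every real function $A(s)$ satisfies
$$
\langle A\rangle\le I+\ln\langle e^A\rangle_0 . \tag{11}
$$

Independent layers in a field $h$, used as a trial state, give $\ln(Z/Z_0)\ge\beta|\Lambda|(J'm^2-hm)$. With (10), and in the infinite-volume limit, this implies
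$$
E\ge m(h)^2-hm(h)/J'\qquad\text{for all }h>0 . \tag{12}
$$

## IV. The sublattice magnetization and the Néel temperature

### A. Reduction to one layer

**Theorem 1.** *Let $\eta=T+J'^{1/4}\le1/3$. Then*
$$
m(\eta J')^2-C\eta\ln(1/\eta)\le M^2\le m(J'/\eta)^2+C\eta . \tag{13}
$$

*Proof.* The interlayer coupling changes the free energy per site by at most $CJ'$. Hence (9) gives $M\le m(h)+CJ'/h$, and $h=J'/\eta$ proves the upper bound.

For the lower bound, split the integral in (4) at the in-plane momentum $K=\sqrt{J'}/\eta\le\eta$. By (7), the part with $|k_\parallel|\le K$ is at most $CT\ln(1/\eta)+CK$. Call the other part $U$.

Take two adjacent $L\times L$ layers. By superadditivity and (10), their relative entropy is at most $C\beta J'L^2$. Measure the configuration $s'$ of the second layer. The conditional states of the first layer obey the same entropy bound on average.

To each conditional state apply the Gibbs variational principle and the single-layer form of (6). Use $f=\lambda Ps'$, where $P$ projects onto $|k_\parallel|>K$. After averaging over $s'$,
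$$
\lambda U\le C\beta J'+CT\lambda^2/K^2 .
$$
The choice $\lambda=\beta K\sqrt{J'}$ gives $U\le C\eta$. Equations (4) and (12), with $h=\eta J'$, complete the proof. ∎

### B. A bound with the renormalized stiffness

Let $G_T,\chi_T$ refer to an isolated infinite layer. Its ground-state parameters are defined by
$$
M_0^2=\lim_{q\to0}\liminf_{T\to0}\,3\!\int_{[-q,q]^2}\!G_T,\qquad
\frac{2M_0^2}{3\rho_s}=\limsup_{q\to0}\limsup_{T\to0}\,q^2\chi_T(q,0). \tag{14}
$$
The second equation is the usual definition of the renormalized stiffness through the rotationally averaged Goldstone pole.

We suppose that the layer has Néel order at $T=0$, that is, $M_0>0$. For $S\ge1$ this follows from the sum rule of Ref. [9]. For $S=1/2$, a proof of ground-state order was recently reported in Ref. [16].

**Theorem 2.** *If $J'\to0$ with $T\ln(1/J')\le\tau$, then*
$$
\liminf M^2\ge M_0^2\Big(1-\frac{\tau}{2\pi\rho_s}\Big). \tag{15}
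$$
*In particular, $\liminf_{J'\to0}T_N\ln(1/J')\ge2\pi\rho_s$.*

*Proof.* Put $h=\eta J'$. Let $s_B$ be the average of $s$ over a square $B$ of side $\ell=\lceil h^{-1/2}\rceil$ in an isolated layer, and let $R^2=3\langle s_B^2\rangle$. Appendix A shows that $m(h)\ge R-o(1)$. By Theorem 1 it is enough to bound $R$ from below.

Write $\chi_T$ as a function of $t_i=\tan^2(k_i/2)$, and put $t_q=\tan^2(q/2)$. For $t_1,t_2\le t_q$, concavity and monotonicity in (8) give
$$
\frac1{\chi_T(t_1,t_2)}\ge\frac{1-t_1/t_q}{\chi_T(0,t_2)}+\frac{t_1/t_q}{\chi_T(t_q,0)}
\ge\frac{t_1+t_2-t_1t_2/t_q}{t_q\,\chi_T(t_q,0)} .
$$
On the square $[-\kappa,\kappa]^2$ with $\kappa=T/\ell$, the squared form factor of $B$ is $1-O(T^2)$. Integrating (7) between this square and $[-q,q]^2$, we find
$$
R^2\ge3\!\int_{[-q,q]^2}\!G_T-\frac{3T}{2\pi}\,4t_q\chi_T(t_q,0)\Big(\ln\frac q\kappa+C\Big)-Cq-CT^2 .
$$
Here $T\ln(1/\kappa)\le\tau/2+o(1)$. Letting first $J'\to0$ and then $q\to0$ gives (15). ∎

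### C. Finite-size criteria

Theorem 1 is too coarse to resolve the second term of (2), because the relevant values of $M^2$ are of order $T^2$. We now derive bounds in which all leading terms are renormalized.

Consider one layer on a torus of side $2\ell$, where $\ell\ge2$ is a power of two. Its finite-size free energy is measured by
$$
\Delta=\ln Z_{2\ell}-4\ell^2\phi_2\ge0,\qquad \phi_2=\lim L^{-2}\ln Z_L .
$$
For a real function $f$ on an $\ell\times\ell$ block, let $\tilde f$ be its mirror extension to this torus. Put $W(f)=\frac14\ln\langle e^{(\tilde f,s)}\rangle$ and $\|f\|^2=\sum f_x^2$.

Choose positive numbers $z\le\mu^2$ with the following two properties:

- For every $f$,
$$W(f)\le1+\tfrac12\mu^2\ell^2\|f\|^2. \tag{16}$$
- For $r=2,4,\dots,\ell$, and every $f$ whose sum vanishes on each horizontal dyadic segment of length $r$,
$$W(f)\le1+\tfrac12v_r\|f\|^2,\qquad v_r=zr^2(\ell/r)^{1/4}. \tag{17}$$

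Such numbers always exist, since spins are bounded. By symmetry, (17) also holds for vertical segments. Physically, $\mu$ bounds the order parameter on the scale $\ell$, and $z/k^2$ bounds the spin-wave fluctuations on that scale. The factor $(\ell/r)^{1/4}$ leaves room for logarithmic renormalizations.

**Theorem 3.** *There is $\delta>0$, depending only on $S$, such that the following holds whenever $x=J'\mu^2\ell^2/T\le\delta$.*

*(a) If $\Delta\le\delta$, then $M=0$.*

*(b) For any $\Delta$ and all $h>0$, with $y=J'z\ell^2/T$,*
$$
M^2\ge m(h)^2-\frac{hm(h)}{J'}-C\Big[\frac{z(1+\Delta)}{y^{1/8}}+\frac1\ell+\frac T{\sqrt{J'\ell^3}}\Big]. \tag{18}
$$

*Proof.* **Transfer to a large layer.** Tile a layer of side $L\ge2\ell$ by blocks $B$ of side $\ell$. The chessboard estimate, the first inequality in (5), and $\ln Z_L\ge L^2\phi_2$ give
$$
\ln\langle e^{(f,s)}\rangle_0\le\sum_B\big[W(f|_B)+\Delta/4\big]. \tag{19}
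$$
Thus (16) and (17) hold for the whole layer, with the additive constant $b=(1+\Delta)L^2/\ell^2$.

Suppose that on a subspace of dimension $n$ the projection $X$ of $s$ satisfies $\langle e^{(f,X)}\rangle_0\le e^{b+v\|f\|^2/2}$. Integration over Gaussian $f$ gives
$$
\langle e^{t\|X\|^2/2}\rangle_0\le e^b(1-tv)^{-n/2}\qquad(0\le tv<1). \tag{20}
$$
If $X'$ is an independent copy and $\lambda v\le1/2$, averaging first over $X'$ then gives
$$
\ln\langle e^{\lambda(X,X')}\rangle_0\le2b+n\lambda^2v^2 . \tag{21}
$$

**The interlayer energy.** Decompose each layer in the Haar basis. One subspace consists of the functions constant on the blocks $B$. For each $r=2,\dots,\ell$ there are three more, each of dimension $(L/r)^2$, to which (17) applies. Assign $r=\ell$ to the first subspace. In every subspace we then have $v\le\mu^2\ell^2(r/\ell)^{7/4}$.

Let $V=\sum_xs_xs_{x+e_3}$. Separate even and odd pairs of layers by the Schwarz inequality. Then separate the subspaces by Hölder's inequality with weights $r/7\ell$, whose sum is at most one.

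For $\lambda_0=1/(28\mu^2\ell^2)$, the bound (21) applies to each factor. Its last term contributes $C(L/\ell)^2(r/\ell)^{1/2}$, which is summable over dyadic $r$. Hence
$$
\ln\langle e^{\lambda_0V}\rangle_0\le C(1+\Delta)|\Lambda|/\ell^2 . \tag{22}
$$
Let $V'$ be $V$ with the block-constant subspace omitted. The same argument gives (22) for $V'$, with $\lambda_0$ replaced by $1/(28z\ell^2)$.

**Part (a).** Take the torus $\Lambda_0$ with sides $2\ell,2\ell,4$. Convexity in the three spin components, rotational symmetry and the Golden–Thompson inequality give
$$
\ln(Z/Z_0)\le\ln\langle e^{3\beta J'V}\rangle_0\le\frac{3\beta J'}{\lambda_0}\ln\langle e^{\lambda_0V}\rangle_0\le Cx .
$$
Define $F(\Lambda)=\ln Z_\Lambda-|\Lambda|\phi_3(0)\ge0$. Since $\phi_3(0)\ge\phi_2$, we obtain $F(\Lambda_0)\le4\Delta+Cx$. Appendix B shows that $M=0$ when $F(\Lambda_0)$ is sufficiently small.

**Part (b).** Insert $A=\lambda_0V$ in (11) and use $\langle V\rangle=E|\Lambda|/3$. For $x\le1/168$ we have $\beta J'\le\lambda_0/6$. Equations (10) and (22) therefore give
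$$
I\le\beta J'E|\Lambda|\le C(1+\Delta)|\Lambda|/\ell^2 . \tag{23}
$$
Applying (11) to $V'$ now yields $\langle V'\rangle\le Cz(1+\Delta)|\Lambda|$. The block-constant part of $\langle V\rangle$ is at most $|\Lambda|\langle s_B^2\rangle$. Consequently
$$
E\le M^2+3\int\Phi(k)G(k)+Cz(1+\Delta), \tag{24}
$$
where $\Phi$ is the squared form factor of $B$. Appendix C bounds this integral by a constant times the square bracket in (18). Together with (12), this proves (b). ∎

### D. The equation for the Néel temperature

We now insert the renormalized classical theory of one layer [17,18]. In that theory $\xi\asymp e^{2\pi\rho_s/T}$, where $\asymp$ denotes equality up to constant factors.

Put $u=1+\max\{0,\ln(\xi/\ell)\}$. On the scale $\ell$, the running stiffness and the local order parameter are both of order $Tu$. The spin-wave amplitude is $T$ times the squared order parameter divided by the stiffness, so it is of order $T^2u$. The quantity $\Delta$ grows only as $\ln u$ for $\ell\ll\xi$, through the zero mode, and tends to zero for $\ell\gg\xi$.

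The precise inputs are as follows. For $T\le T_0$ and a fixed $K$,
$$
\begin{aligned}
&\text{(16), (17) hold with }\mu\asymp Tu,\ z\asymp T^2u,\ \text{and }\Delta\le C\sqrt u, &&\xi^{1/4}\le\ell\le K\xi;\\
&\Delta\le\delta, &&K\xi/2\le\ell\le K\xi;\\
&m(h)\ge cT\ln(h\xi^2), &&C\xi^{-2}\le h\le\xi^{-1/2}.
\end{aligned}\tag{25}
$$
The first line includes the RG statement that spin-wave fluctuations have tails no heavier than Gaussian. We assume (25) in this subsection only.

**Corollary.** *Under (25), there are positive constants $c_1,c_2$ such that, for small $T$ and $J'$,*
$$
M=0\quad\text{if }J'\le\frac{c_1}{T\xi^2},\qquad M>0\quad\text{if }J'\ge\frac{c_2}{T\xi^2}. \tag{26}
$$
*The low-temperature phase boundary therefore satisfies (2). Equivalently, it satisfies (1) with $C_0$ replaced by a bounded quantity.*

*Proof.* For the first statement take $\ell$ between $K\xi/2$ and $K\xi$. Then $x\le CJ'T\xi^2$, and Theorem 3(a) applies.

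Next let $c_2/(T\xi^2)\le J'\le\xi^{-3/4}$. Choose the largest dyadic $\ell\le\xi$ for which $x\asymp J'Tu^2\ell^2$ is at most $\delta$. Then $x\asymp1$ and $y\asymp1/u$. Moreover, $u$ is large when $c_2$ is large.

For $h=(u\ell)^{-2}$ we have $h/J'\asymp T$ and $m(h)\ge cTu$. The last two terms in (18) are exponentially small in $1/T$. Hence
$$
M^2\ge cT^2u^2-CT^2u^{13/8}>0 .
$$
For small $J'>\xi^{-3/4}$, order follows from Theorem 2. Taking logarithms in (26) gives (2). ∎

## V. Discussion and conclusions

Theorem 2 bounds $T_N$ in terms of the renormalized stiffness for every spin. By (7) and (14), $2\pi\rho_s\ge4\pi JM_0^2/3$, so it is never weaker than (3). For $S=1/2$ the numerical parameters of Section II give $1.14J$ in place of $0.39J$. To first order in $\tau$, the right side of (15) also coincides with the renormalized spin-wave law $M/M_0=1-\tau/4\pi\rho_s$ of Ref. [1].

Theorem 3 replaces the scaling assumption for the dimensional crossover by a proof. Given the single-layer theory, the entire three-dimensional critical region can change (1) only by a bounded amount. In particular, it cannot alter the coefficient 3 at the physical value $N=3$.

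Two points remain open.

1. The unconditional coefficient $2\pi\rho_s$ is half the predicted one. The proof of Theorem 2 uses only that the spin-wave amplitude does not grow with distance, whereas the RG predicts that it decreases. An unconditional proof of (2) would follow from a proof of the two-dimensional statements (25).
2. The value of $C_0$ is not determined. It contains a nonperturbative three-dimensional number, for which simulations [3] remain the best source.

## Appendix A. Short-range order and the response to a field

We show that $m(h)\ge R-o(1)$ for one layer as $T,h\to0$, where $R^2=3\langle s_B^2\rangle$ and $|B|\asymp1/h$. Fix $\epsilon>0$. We may assume $R\ge2\epsilon$.

Commutators of block-averaged spins are $O(1/|B|)$. Rotational averaging and Jensen's inequality, as in Ref. [15], therefore give
$$
\langle s_B^{2n}\rangle\ge\frac{R^{2n}}{2n+1}-\frac{C_n}{|B|}.
$$
Choose $n=n(\epsilon)$ such that $(R-\epsilon)^{2n}\le R^{2n}/[4(2n+1)]$. Since $s_B$ is bounded and symmetrically distributed, the event $s_B\ge R-\epsilon$ has probability at least $c(\epsilon)$ for large $B$.

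Let $\psi$ be a Lipschitz function that equals $\pi/2$ below $R-2\epsilon$ and vanishes above $R-\epsilon$. Put $K_1=\cos\psi(s_B)$ and $K_2=\sin\psi(s_B)$. From the Gibbs state $\omega$ form the states $\omega_i=K_i\omega K_i/p_i$, where $p_i=\langle K_i^2\rangle$. Then $p_1\ge c(\epsilon)$.

The map $H\mapsto\sum K_iHK_i$ multiplies matrix elements in the $s$ basis by $\cos(\psi-\psi')$. Only $O(|B|)$ bonds change $s_B$, each by $O(1/|B|)$. The mean energy therefore changes by at most $C(\epsilon)/|B|$.

The state $\omega$ is the mixture, with weights $p_i$, of the states $\sqrt\omega K_i^2\sqrt\omega/p_i$. These have the same spectra as $\omega_i$, so the mean entropy decreases by at most $\ln2$. It follows that the relative entropy of $\omega_1$ with respect to $\omega$ is at most $C(\epsilon)(1+\beta/|B|)$.

Apply the field $h$ on $B$ alone, and use $\omega_1$ as a trial state. With the single-site chessboard estimate,
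$$
\beta h|B|(R-2\epsilon)-C(\epsilon)\Big(1+\frac\beta{|B|}\Big)\le\ln\frac{Z(h1_B)}{Z}\le\beta|B|p(h).
$$
Hence $m(h)\ge R-2\epsilon-C(\epsilon)(T+h)$, as required.

## Appendix B. Absence of order

Let $\Lambda_j$ be obtained from $\Lambda_0$ by doubling every side $j$ times. Let $\varphi(j_1,j_2,j_3)$ be $\ln Z$ per site after $j_i$ doublings in direction $i$. By (5), $\varphi$ is nonincreasing in each argument. Put
$$
a_j=|\Lambda_j|\,[\varphi(j,j,j)-\varphi(j+1,j+1,j+1)].
$$
Then $a_0\le F(\Lambda_0)$.

Suppose $a_j$ is small. Every edge of the cube $\{j,j+1\}^3$ has defect $d=O(a_j)$. By (5), the prolongation of such an edge has defect $O(a_j^2)$. Extend the cube by one step in each of the three directions in turn. This shows that $|\Lambda_j|\varphi$ varies by at most $2a_j$ on $\{j,j+1,j+2\}^3$.

Every edge of $\{j+1,j+2\}^3$ prolongs an edge of this larger box. Hence $a_{j+1}\le Ca_j^2$. If $F(\Lambda_0)$ is small enough, then $a_j\to0$, and so
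$$
F(\Lambda_j)=\sum_{i\ge0}8^{-i}a_{j+i}\to0 .
$$

Doubling monotonicity also holds in a staggered field, so $\phi_3(h)\le|\Lambda|^{-1}\ln Z_\Lambda(h)$. With $t=\beta h|\Lambda|$, symmetry and boundedness of the spins give $\ln Z_\Lambda(h)-\ln Z_\Lambda(0)\le S^2t^2/2$. By (9),
$$
tM\le F(\Lambda)+S^2t^2/2\qquad\text{for all }t>0 .
$$
Thus $M^2\le2S^2F(\Lambda_j)\to0$.

## Appendix C. The fluctuation integral

We estimate $\int\Phi G$ in (24). By symmetry it suffices to consider $|k_2|\le|k_1|$. Write $z_*=z(1+\Delta)$.

**A bound on boxes of momenta.** Tile the stack by dyadic boxes of size $r\times r'\times n$, with $2\le r\le\ell$. In each box take the function that equals $+1$ on the left half and $-1$ on the right half. These functions span a subspace of dimension $|\Lambda|/(rr'n)$.

The bounds (17) and (19) apply to this subspace layer by layer. Use (20) with $t=1/(2v_r)$, followed by (11) and (23). For the signed average $Y$ of $s$ over one box we obtain
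$$
\langle Y^2\rangle\le Cv_r\Big[\frac1{rr'n}+\frac{1+\Delta}{\ell^2}\Big].
$$
The squared form factor of $Y$ is bounded below by a positive constant on
$$
Q=\{\pi/r\le|k_1|\le2\pi/r,\ |k_2|\le\pi/r',\ |k_3|\le\pi/n\}.
$$
Therefore
$$
\int_QG\le Cv_r\Big[\frac1{rr'n}+\frac{1+\Delta}{\ell^2}\Big]. \tag{27}
$$

**Momenta $|k_1|\ge\pi/\ell$.** Use (27) with $r'=r/2$ and $n=1$. On this shell $\Phi\le C(r/\ell)^2$. The sum over $r$ is at most $Cz_*$.

**Intermediate momenta.** Consider the shell $\pi/(\varrho\ell)\le|k_1|\le2\pi/(\varrho\ell)$, where $\varrho$ is dyadic and $2\le\varrho\le\sqrt{\ell/2}$. Let $n\le\varrho$ be dyadic.

For $|k_3|\le\pi/n$, use the fact that $\tan^2(k_1/2)\,G$ increases with $|k_1|$ to compare $k_1$ with momenta in $[\pi/r,3\pi/2r]$. By (27) with $r'=\varrho\ell/2$, this part of the shell contributes at most
$$
C\,\frac{\varrho\ell}{r}\,v_r\Big[\frac1{r\varrho\ell n}+\frac{1+\Delta}{\ell^2}\Big].
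$$
With $r=\ell/(\varrho n)\ge2$, this is at most $Cz_*\varrho^{1/4}n^{-3/4}$.

The part with $|k_3|>\pi/n$ is empty when $n=1$. Otherwise (7) bounds it by
$$
\frac{CTn}{J'\varrho^2\ell^2}+\frac C{\varrho\ell}=\frac{Czn}{y\varrho^2}+\frac C{\varrho\ell}.
$$

Choose $n$ to be the largest power of two not exceeding $\max(1,\varrho\sqrt y)$. This is allowed because $y\le x\le1$. The sums over $\varrho$ are geometric on both sides of $\varrho=y^{-1/2}$. Their total is at most $Cz_*y^{-1/8}+C/\ell$.

**The smallest momenta.** On the remaining region $|k_\parallel|\le C\ell^{-3/2}$, integration of (7) gives at most $CT/\sqrt{J'\ell^3}+C/\ell$.

Adding the three regions gives the square bracket in (18), up to a constant.
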